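\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}

\title[Apparent double points]{Boundedness of smooth varieties\\ with a given number of apparent double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the degree of a smooth, non-defective projective variety in terms of its dimension and its number of apparent double points. In particular, the smooth varieties of any given dimension with one apparent double point form finitely many families, as predicted by Ciliberto, Mella and Russo. The same statement for normal varieties fails in every dimension $3$ or more.
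\end{abstract}
\maketitle

A smooth $n$-fold $X\subset\PP^{2n+1}$ has a finite number $\nu(X)$ of secant lines through a general point. They account for the double points of a general projection to $\PP^{2n}$, classically called the \emph{apparent double points} of $X$. The varieties with $\nu(X)=1$, or \emph{OADP varieties}, have been studied since Severi \cite{severi}, whose classification of OADP surfaces was completed by Russo \cite{russo}. Edge \cite{edge} found examples in every dimension. Ciliberto, Mella and Russo \cite{cmr} classified the smooth OADP threefolds, which have degrees $5$ to $8$. In the introduction to that paper they predicted that the degree of a smooth OADP variety is always bounded by a function of its dimension, so that each dimension has only finitely many families. Ciliberto and Russo \cite{cr} later suggested the same for normal OADP varieties. There are results for degree at most $2n+4$ \cite{ar}, for singular surfaces and threefolds \cite{cr}, \cite{cesca}, and for Legendrian varieties \cite{leg}. To our knowledge, however, no general bound has been published for any $n\geq4$.

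This paper answers both questions.

-- Theorem \ref{main} says that a smooth $n$-fold with $\nu\geq1$ apparent double points has degree
\[
d<\sqrt{n+2}\,(n+8\nu-4)^n .
\]
Thus the prediction of \cite{cmr} holds, and it holds for every positive $\nu$.

-- Theorem \ref{normal} exhibits, for each $n\geq3$, normal and arithmetically Cohen--Macaulay OADP $n$-folds of arbitrarily large degree.

The bound for threefolds in \cite{cmr} comes from a case-by-case study of the intersection of $X$ with a general tangent space. We work instead on the blowup $Y$ of $X\times X$ along the diagonal. Let $E$ be the exceptional divisor, let $H$ be the hyperplane class, and let $L_1,L_2$ be the two pullbacks of $L=K_X+(n+1)H$. The proof has three steps:

-- the secants meeting a general line define a curve in $Y$, and these curves fill up $Y$, so every big divisor has positive degree on them;

-- such a curve is a cover of the line of degree only $2\nu$, which bounds its genus; apart from an easy case, adjunction then shows that $L_1+L_2-tE$ has nonpositive degree on it, for an integer $t$ depending only on $n$ and $\nu$;

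-- if $L^n$ is large then $L_1+L_2-tE$ is big, because the number of sections on $X\times X$ is quadratic in $L^n$, while the number of conditions imposed along the diagonal is at most linear in $L^n$.

In \S1 we set up the family of secant lines. The first two steps are carried out in \S2 and the third in \S3. The finiteness theorem is proved in \S4, and \S5 treats normal varieties.

\emph{Conventions.} The ground field is $\CC$ and varieties are irreducible. Projective bundles parametrize one-dimensional subspaces. We often use the same symbol for a divisor class and its pullback. For the standard facts used on big and nef divisors and on Chern classes, see \cite{laz} and \cite{fulton}.

\section{Secants}

\subsection{Apparent double points}
Let $X\subset\PP^r$ be a smooth projective variety of dimension $n\geq1$ and degree $d$. We call $X$ \emph{non-defective} if its secant variety $\Sec(X)$ has dimension $2n+1$. In that case $\nu=\nu(X)\geq1$ denotes the number of secant lines meeting a general linear space of codimension $2n+1$.

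A general projection embeds $X$ in $\PP^{2n+1}$ without changing $H$ or $\nu$. So in \S\S1--3 we assume
\[
X\subset\PP(V)=\PP^{2n+1}=\Sec(X).
\]
Then $X$ is nondegenerate of codimension $n+1\geq2$. By the trisecant lemma, a general secant line meets $X$ in just two points.

\subsection{The secant bundle}
We recall a standard construction (cf.\ \cite{schw}). Let $Y$ be the blowup of $X\times X$ along the diagonal $\Delta$, with exceptional divisor $E$. For a divisor class $A$ on $X$, write $A_1,A_2$ for its pullbacks to $Y$.

There are two tautological line subbundles $\OO(-H_i)\subset V\otimes\OO_Y$. The coordinates of their wedge product generate the ideal of $\Delta$ on $X\times X$. Hence the map sending a pair of points to its span extends to a morphism from $Y$ to the Grassmannian of lines. This gives a rank-$2$ subbundle $\cS\subset V\otimes\OO_Y$, which contains each $\OO(-H_i)$ as a subbundle, and
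\[
\det\cS=\OO(E-H_1-H_2).
\]
Set $B=\PP(\cS)$, with its natural maps
\[
\rho:B\to Y,\qquad \phi:B\to\PP^{2n+1},
\]
and let $\zeta$ be the class of $\phi^*\OO(1)$. The variety $B$ is smooth of dimension $2n+1$, and $\phi$ is generically finite of degree $2\nu$. Exchanging the factors of $X\times X$ gives an involution $\iota$ of $B$. It satisfies $\phi\circ\iota=\phi$ and has no fixed points outside $\rho^{-1}(E)$.

Let $Z_i\subset B$ be the section defined by $\OO(-H_i)\subset\cS$. Note that $\phi(Z_i)=X$. Finally, put
\[
L=K_X+(n+1)H.
\]

\begin{lem}\label{classes}
On $B$ we have
\begin{gather*}
Z_1\sim\zeta+E-H_2,\qquad Z_2\sim\zeta+E-H_1,\\
K_B\sim L_1+L_2-n(H_1+H_2)+(n-2)E-2\zeta .
\end{gather*}
\end{lem}

\begin{proof}
The divisor $Z_1$ is the zero scheme of the natural map
\[
\OO(-\zeta)\to\cS/\OO(-H_1)=\OO(E-H_2),
\]
and likewise for $Z_2$. For the last formula, add
\[
K_Y\sim L_1+L_2-(n+1)(H_1+H_2)+(n-1)E
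\]
to $K_{B/Y}\sim-2\zeta-\det\cS\sim-2\zeta+H_1+H_2-E$.
\end{proof}

\section{The double curve}

\subsection{Degrees}
Let $\ell\subset\PP^{2n+1}$ be a general line, and set
\[
C=\phi^{-1}(\ell),\qquad m=H_1\cdot C .
\]
The curve $C$ is the intersection of $2n$ general members of the system of pullbacks of hyperplanes. As $\phi$ is surjective, $C$ is smooth and irreducible by Bertini's theorems. Let $g$ be its genus.

The quotient $\Gamma=C/\iota$ parametrizes the secants meeting $\ell$. For $n\geq2$ it corresponds to the double curve of the projection of $X$ from $\ell$. That curve is considered in \cite[\S1]{cmr}, where it is shown to be rational if $\nu=1$.

\begin{lem}\label{degrees}
\textup{(i)} $\zeta\cdot C=2\nu$, $H_2\cdot C=m$, and $E\cdot C=m-2\nu\geq0$.

\textup{(ii)} $(L_1+L_2)\cdot C=2g-2+(n+2)m-2n\nu$.

\textup{(iii)} If $M$ is a big divisor on $Y$, then $M\cdot C>0$.
\end{lem}

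\begin{proof}
Intersection numbers with $C$ do not depend on the general line $\ell$. Given a proper closed subset of $B$, we may choose $\ell$ outside its image, and then the subset does not contain $C$. So every effective divisor has nonnegative degree on $C$.

Clearly $\zeta\cdot C=\deg\phi=2\nu$. Since $\ell\cap X=\emptyset$, the curve $C$ misses $Z_1$ and $Z_2$. Lemma \ref{classes} now gives (i).

By adjunction and Lemma \ref{classes},
\begin{align*}
2g-2&=(K_B+2n\zeta)\cdot C\\
&=(L_1+L_2)\cdot C-2nm+(n-2)(m-2\nu)+(2n-2)\,2\nu ,
\end{align*}
which is (ii).

For (iii), a positive multiple of $M$ is linearly equivalent to the sum of an ample divisor and an effective divisor on $Y$. The effective one has nonnegative degree on $C$. The ample one has positive degree, because $m\geq2\nu>0$ shows that $\rho$ does not contract $C$.
\end{proof}

When $m$ is comparable to $\nu$, the next Lemma already bounds the degree.

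\begin{lem}\label{hodge}
We have $d^2\leq\nu\,(m/\nu)^{2n}$.
\end{lem}

\begin{proof}
For nef classes $\alpha_1,\dots,\alpha_k$ on a $k$-dimensional projective variety, one has
\[
(\alpha_1\cdots\alpha_k)^k\geq(\alpha_1^k)\cdots(\alpha_k^k)
\]
(see \cite[Theorem 1.6.1]{laz}). Apply this on the preimage under $\phi$ of a general hyperplane, with $k=2n$, $\alpha_1=H_1+H_2$ and $\alpha_2=\dots=\alpha_{2n}=\zeta$. Since $\zeta$ has degree $1$ on the fibres of $\rho$, the result is
\[
(2m)^{2n}\geq\binom{2n}{n}d^2\,(2\nu)^{2n-1}.
\]
Now use $\binom{2n}{n}\geq2$.
\end{proof}

\subsection{Genus}
The fact that $\Gamma$ is a $\nu$-sheeted cover of $\ell$ yields the following upper bound.

\begin{prop}\label{upper}
We have
\[
(L_1+L_2)\cdot C\leq(n+3)\,E\cdot C+4(\nu-1)m .
\]
\end{prop}

\begin{proof}
We first show that the genus $\gamma$ of $\Gamma$ satisfies
\begin{equation}\label{castelnuovo}
\gamma\leq(\nu-1)(m-1).
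\end{equation}
This is an instance of Castelnuovo's inequality. It is clear if $\nu=1$, so assume $\nu\geq2$.

A general fibre of $\Gamma\to\ell$ consists of $\nu$ distinct unordered pairs $\{x_i,y_i\}$ of points of $X$. Choosing representatives in $V$, we get pairwise non-proportional quadratic forms $\lambda\mapsto\lambda(x_i)\lambda(y_i)$ on $V^*$. Hence for general $\lambda,\mu\in V^*$, the rational function
\[
u(x,y)=\frac{\lambda(x)\lambda(y)}{\mu(x)\mu(y)}
\]
takes $\nu$ distinct values on this fibre. On $C$ the function $u$ is $\iota$-invariant and is a ratio of two sections of $\OO(H_1+H_2)$, which has degree $2m$. So $u$ defines a map $\Gamma\to\PP^1$ of some degree $m'$ with $1\leq m'\leq m$. The resulting map $\Gamma\to\ell\times\PP^1$ is birational onto a curve of arithmetic genus $(\nu-1)(m'-1)$. This proves \eqref{castelnuovo}.

The fixed points of $\iota$ on $C$ lie over $E$, so there are at most $E\cdot C=m-2\nu$ of them. By the Riemann--Hurwitz formula and \eqref{castelnuovo},
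\[
2g-2\leq2(2\gamma-2)+m-2\nu\leq4(\nu-1)m+m-6\nu .
\]
Substituting in Lemma \ref{degrees}(ii) gives
\[
(L_1+L_2)\cdot C\leq4(\nu-1)m+(n+3)(m-2\nu),
\]
as claimed.
\end{proof}

\begin{example}
For the twisted cubic, $\nu=1$ and each projection $C\to X$ has degree $2$. Thus $m=6$, and $E\cdot C=4$ is the degree of the tangent developable. As $\deg L=4$, both sides in Proposition \ref{upper} equal $16$.
\end{example}

\section{The ramification class and the diagonal}

\subsection{Basics}
The class $L$ is that of the ramification divisor of a finite linear projection $X\to\PP^n$. We collect some of its well-known properties.

\begin{lem}\label{basics}
\textup{(i)} $L-H$ is globally generated. In particular $L$ is very ample, and $L^i\cdot H^{n-i}\leq L^n$ for $0\leq i\leq n$.

\textup{(ii)} There is an injection of sheaves $\Omega_X\to\OO(L)^{\oplus n}$.

\textup{(iii)} $d^2\leq2\nu+(n+1)L^n$.
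\end{lem}

\begin{proof}
(i) We show by induction on $n$ that $K_X+nH$ is globally generated on any smooth projective $n$-fold of degree at least $2$. For curves this follows from Riemann--Roch. If $n\geq2$, any given point of $X$ lies on a smooth irreducible hyperplane section $X'$. By Kodaira vanishing $H^1(K_X+(n-1)H)=0$, so all sections of $K_{X'}+(n-1)H$ lift to sections of $K_X+nH$.

(ii) Let $\pi:X\to\PP^n$ be a finite linear projection. The determinant of $\pi^*\Omega_{\PP^n}\to\Omega_X$ is a nonzero section of $\OO(L)$. The adjugate map is therefore an injection $\Omega_X\to\pi^*\Omega_{\PP^n}\otimes\OO(L)$. Compose it with the map induced by an injection $\Omega_{\PP^n}\to\OO^{\oplus n}$, given by $n$ generically independent vector fields.

(iii) Let $N$ be the normal bundle of $X$ in $\PP^{2n+1}$. Severi's double point formula (see \cite[\S9.3]{fulton}), applied to a general projection to $\PP^{2n}$, reads
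\[
d^2=2\nu+\sum_{i=0}^n c_i(N(-1))\cdot H^{n-i}.
\]
The bundle $N(-1)$ is globally generated and has first Chern class $L$. By Pieri's formula, $c_1^i-c_i$ is a nonnegative combination of Schur polynomials. These are numerically nonnegative on globally generated bundles \cite[Example 12.1.7]{fulton}. So the $i$-th term of the sum is at most $L^i\cdot H^{n-i}\leq L^n$.
\end{proof}

\subsection{Vanishing along the diagonal}
We now apply the usual count of sections against conditions.

\begin{prop}\label{big}
Let $t$ be a positive integer. If $L^n>t^n(t+2)^n$, then the divisor $L_1+L_2-tE$ is big on $Y$.
\end{prop}

\begin{proof}
Let $k$ be a positive integer. A section of $\OO(kL)\boxtimes\OO(kL)$ which vanishes to order $kt$ along $\Delta$ gives a section of $k(L_1+L_2-tE)$ on $Y$. As $X$ is smooth, the sheaf $\OO_{X\times X}/\mathcal I_\Delta^{kt}$ has a filtration with quotients $\Sym^j\Omega_X$, $0\leq j<kt$. Therefore
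\[
h^0\bigl(Y,k(L_1+L_2-tE)\bigr)\geq h^0(X,kL)^2-\sum_{j=0}^{kt-1}h^0\bigl(X,\Sym^j\Omega_X\otimes\OO(2kL)\bigr).
\]
By Lemma \ref{basics}(ii), $\Sym^j\Omega_X$ injects into a sum of $\binom{j+n-1}{n-1}$ copies of $\OO(jL)$. Since $L$ is effective, the sum on the right is at most
\[
\binom{kt+n-1}{n}\,h^0\bigl(X,k(t+2)L\bigr).
\]
Since $L$ is ample, asymptotic Riemann--Roch gives
\[
h^0\bigl(Y,k(L_1+L_2-tE)\bigr)\geq\frac{L^n\,\bigl(L^n-t^n(t+2)^n\bigr)}{(n!)^2}\,k^{2n}+O(k^{2n-1}).
\]
The leading coefficient is positive and $\dim Y=2n$.
\end{proof}

\section{The finiteness theorem}

\subsection{Statement}

\begin{thm}\label{main}
Let $X\subset\PP^r$ be a smooth, non-defective projective variety of dimension $n$ and degree $d$, with $\nu$ apparent double points. Then
\[
d<\sqrt{n+2}\,(n+8\nu-4)^n .
\]
If $\nu=1$, then moreover $(K_X+(n+1)H)^n\leq(n+3)^n(n+5)^n$.
\end{thm}

\begin{rem}
Non-defectivity is needed. Smooth subvarieties of $\PP^{2n}$ have no apparent double points, and they occur in every degree.
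\end{rem}

\begin{cor}\label{finite}
For given $n\geq1$ and $\nu\geq1$, the smooth nondegenerate projective $n$-folds with $\nu$ apparent double points form finitely many families. In particular, there are finitely many families of smooth OADP varieties of dimension $n$, all of degree less than $\sqrt{n+2}\,(n+4)^n$.
\end{cor}

\begin{proof}[Proof of Corollary]
The Theorem bounds $d$, and a nondegenerate $X\subset\PP^r$ has $r\leq d+n-1$. For fixed $n,d,r$, the Chow variety of $n$-dimensional cycles of degree $d$ in $\PP^r$ is of finite type.
\end{proof}

\begin{rem}
If a general point of $\Sec(X)$ lies on just one secant line, then $\nu=\deg\Sec(X)$. For such smooth varieties, the dimension of $X$ and the degree of $\Sec(X)$ thus leave only finitely many families.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
Project $X$ to $\PP^{2n+1}$ and use the notation of \S\S1--3. Set
\[
t=n+3+8(\nu-1),
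\]
so that $t+1=n+8\nu-4\geq5\nu$.

Suppose first that $\nu\geq2$ and $m<4\nu$. Then Lemma \ref{hodge} gives
\[
d^2<16^n\nu<(t+1)^{2n},
\]
and we are done.

Otherwise, $\nu=1$ or $m\geq4\nu$. In the latter case $m\leq2(m-2\nu)=2\,E\cdot C$. So in both cases
\[
4(\nu-1)m\leq8(\nu-1)\,E\cdot C,
\]
and Proposition \ref{upper} yields
\[
(L_1+L_2-tE)\cdot C\leq0 .
\]
By Lemma \ref{degrees}(iii), the divisor $L_1+L_2-tE$ is not big. By Proposition \ref{big},
\[
L^n\leq t^n(t+2)^n<(t+1)^{2n}.
\]
For $\nu=1$, the first inequality is the last assertion of the Theorem. Finally, Lemma \ref{basics}(iii) gives
\[
d^2\leq2\nu+(n+1)L^n<(n+2)(t+1)^{2n},
\]
which completes the proof. \qed

\begin{rem}
We do not expect the bound to be sharp. For $\nu=1$, the authors of \cite{cmr} suggest a bound exponential in $n$, whereas ours has the form $e^{n\log n+O(n)}$. We do not know whether the factor $\log n$ can be removed.
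\end{rem}

\section{The normal case}

A construction of Verra, described in \cite{cr}, produces singular OADP varieties of unbounded degree inside cones over OADP varieties of lower dimension. The classification in dimensions $1$ and $2$ led the authors of \cite{cr} to expect that normality would restore boundedness. We observe that from dimension $3$ on, varieties of Verra's type can be normal.

\begin{thm}\label{normal}
For all $n\geq3$ and $a\geq1$, there is a normal, arithmetically Cohen--Macaulay variety $X\subset\PP^{2n+1}$ of dimension $n$ and degree $(n+1)(a+1)$ which has exactly one secant line through a general point.
\end{thm}

\begin{proof}
Let $S\subset\PP^{2n-1}$ be a smooth rational normal scroll of dimension $n-1$. It has degree $n+1$, is arithmetically Cohen--Macaulay, and is an OADP variety \cite[\S2]{cmr}.

Write the points of $\PP^{2n+1}$ as $[y,z]$, with $y\in\CC^{2n}$ and $z=(z_0,z_1)\in\CC^2$. Let $W$ be the cone over $S$ whose vertex is the line $\Lambda=\{y=0\}$. Choose general forms $g_0,g_1$ of degree $a$ in $y$, and set
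\[
X=W\cap\{z_0g_0(y)+z_1g_1(y)=0\}.
\]
As a hypersurface section of $W$, the scheme $X$ is arithmetically Cohen--Macaulay of dimension $n$ and degree $(n+1)(a+1)$. In particular it is connected.

The complement $W\setminus\Lambda$ is the total space of $\OO_S(1)^{\oplus2}$, with fibre coordinates $z_0,z_1$. Differentiating along the fibres shows that a singular point of $X\setminus\Lambda$ satisfies $g_0=g_1=0$. There $dg_0$ and $dg_1$ are independent on $S$, by Bertini's theorem, so the point also satisfies $z=0$. Hence the singular locus of $X$ lies in the union of $\Lambda$ and a set of dimension $n-3$. As $n\geq3$, it has codimension at least $2$. By Serre's criterion $X$ is normal, hence also irreducible.

Now let $[q,z]$ be a general point of $\PP^{2n+1}$. Secant lines through it come from decompositions
\[
(q,z)=(y,w)+(y',w')
\]
with both summands in the affine cone over $X$. In such a decomposition, $y$ and $y'$ lie in the affine cone over $S$. Exactly one secant line of $S$ passes through $[q]$, and it meets $S$ in two points. So $y$ and $y'$ are determined up to order, and $([y],[y'])$ is a general point of $S\times S$.

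The remaining conditions say that $w$ and $w'$ lie on the lines
\[
w_0g_0(y)+w_1g_1(y)=0\qquad\text{and}\qquad w'_0g_0(y')+w'_1g_1(y')=0
\]
in $\CC^2$. These lines are distinct because $g_0/g_1$ is not constant on $S$. Thus $z=w+w'$ has exactly one solution, and exactly one secant line of $X$ passes through $[q,z]$.
\end{proof}

\begin{rem}
The multiplicity of these varieties along $\Lambda$ grows with $a$. We do not know whether Corollary \ref{finite} extends to varieties with isolated singularities, or to varieties with canonical singularities.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ar}
A.~Alzati and F.~Russo, \emph{Special subhomaloidal systems of quadrics and varieties with one apparent double point}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003), 65--82.

\bibitem{cesca}
V.~Cesca Filho, \emph{Threefolds with one apparent double point}, arXiv:1510.02027.

\bibitem{cmr}
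C.~Ciliberto, M.~Mella and F.~Russo, \emph{Varieties with one apparent double point}, J. Algebraic Geom. \textbf{13} (2004), 475--512.

\bibitem{cr}
C.~Ciliberto and F.~Russo, \emph{On the classification of OADP varieties}, Sci. China Math. \textbf{54} (2011), 1561--1575; arXiv:1105.1007.

\bibitem{edge}
W.~L. Edge, \emph{The number of apparent double points of certain loci}, Proc. Cambridge Philos. Soc. \textbf{28} (1932), 285--299.

\bibitem{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem{laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem{russo}
F.~Russo, \emph{On a theorem of Severi}, Math. Ann. \textbf{316} (2000), 1--17.

\bibitem{schw}
R.~L.~E. Schwarzenberger, \emph{The secant bundle of a projective variety}, Proc. London Math. Soc. (3) \textbf{14} (1964), 369--384.

\bibitem{severi}
F.~Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901), 33--51.

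\bibitem{leg}
\emph{Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems}, preprint, arXiv:2612.13558.

\end{thebibliography}
\end{document}
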